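\documentclass[letterpaper,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title[Counting Skew Braces of Squarefree Order]{A Short Proof of the
Alabdali--Byott Formula for Skew Braces of Squarefree Order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Alabdali and Byott counted the skew braces of squarefree order $n$ with
prescribed additive and multiplicative groups. We give a short proof of
their formula, using only the classical description of the groups of
order $n$ and the basic properties of skew braces. The proof puts every
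skew brace of order $n$ into an explicit normal form on $\Z/n\Z$, from
which the formula can be read off.
\end{abstract}

\maketitle

\section{Introduction}

Braces were introduced by Rump \cite{Rump}, and skew braces by Guarnieri
and Vendramin \cite{GV}, as tools for studying set-theoretic solutions of
the Yang--Baxter equation. A skew brace carries two group structures,
called additive and multiplicative. A basic problem is to find the number
$b(M,A)$ of isomorphism classes of skew braces whose multiplicative group
is isomorphic to $M$ and whose additive group is isomorphic to $A$. Like
the enumeration of Hopf--Galois structures, this can be phrased as a
question about regular subgroups of the holomorph of $A$; see the
appendix to \cite{SV}.

Alabdali and Byott \cite{AB-braces} solved the problem for all groups of
squarefree order. Their formula is simple, but its proof is long. It
starts from the parametrisation of regular subgroups by quintuples of
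residues obtained in the companion paper \cite{AB-galois}. It then finds
the size of the $\Aut(A)$-orbit of each subgroup, distinguishing eleven
classes of primes, and evaluates a weighted sum over all quintuples. They
remark in \cite[\S3]{AB-braces} that they know no way of avoiding the
detailed study of regular subgroups.

In this paper we give a proof which does avoid it. An averaging argument
shows that, for each prime $p$ dividing $n$, a group of squarefree order
$n$ has essentially one surjective $1$-cocycle with values in $\F_p$
(\S\ref{sec-cocycles}). In a skew brace, these cocycles can be chosen to
agree for the two groups, either directly or after additive inversion.
Using them as coordinates gives a normal form (\S\ref{sec-normal}). The
count then reduces to counting certain cyclic subgroups in a product of
two cyclic groups (\S\ref{sec-count}). No orbit sizes are needed, and no
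result of \cite{AB-braces} or \cite{AB-galois} is used.

We know of no earlier proof of the full formula besides the original one,
but there is related work on special cases. Acri and Bonatto \cite{AcB}
listed the skew braces of order $pq$, and Truman \cite[\S3]{Truman}
shortened their classification using Sylow theory and the opposite skew
braces of \cite{KT}. Truman's argument is the closest to ours. He
distinguishes two cases which are exchanged by passing to the opposite, a
device also used for order $p^2q$ in \cite{CCDC}, and our
Lemma~\ref{key} makes such a distinction separately at each prime.
Ercan \cite{Ercan} finds $b(M,A)$ when $M$ and $A$ are Frobenius groups
and $A$ has cyclic kernel, without assuming the order squarefree. On the
structural side, skew braces of squarefree order are shown to be
supersoluble in \cite{BEFPT}.

\section{Statement of Main Result} \label{sec-statement}

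Throughout, $n\geq 1$ is squarefree and $p$ denotes a prime factor of $n$.
We write $\Z_m=\Z/m\Z$, and $x_p$ for the image of $x\in\Z_n$ in the field
$\F_p$. Euler's function is denoted by $\varphi$, and $\omega(m)$ is the
number of primes dividing $m$.

By a theorem of H\"older (see \cite[10.1.10]{Rob}), a group of order $n$
is a semidirect product of two cyclic groups. Absorbing the kernel of the
action into the normal factor, we may write it as
$$ G(d,e,k)=\langle \sigma,\tau : \sigma^e=\tau^d=1,\
   \tau\sigma\tau^{-1}=\sigma^k\rangle, $$
where $de=n$ and $k$ has order $d$ in $\Z_e^\times$.

\begin{theorem}[{Alabdali and Byott \cite[Theorem 2.2]{AB-braces}}]
\label{main}
Suppose that $A=G(d,e,k)$ and $M=G(\delta,\epsilon,\kappa)$ have
squarefree order $n$, and put
$$ g=\frac{e}{\gcd(k-1,e)}, \qquad
   \gamma=\frac{\epsilon}{\gcd(\kappa-1,\epsilon)}. $$
Then
$$ b(M,A)=\begin{cases}
   2^{\omega(g)}\varphi(\gcd(d,\delta)) & \text{if } \gamma\mid e,\\
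   0 & \text{otherwise.}\end{cases} $$
\end{theorem}

\section{Cocycles on Groups of Squarefree Order} \label{sec-cocycles}

We first realise all the groups of order $n$ on the set $\Z_n$. Call a unit
$k\in\Z_n^\times$ \emph{admissible} if its order $d$ divides $n$ and
$k\equiv 1 \pmod d$. Then $k^x$ makes sense for $x\in\Z_n$, and depends only
on $x$ mod $d$. Let $G_k$ be the set $\Z_n$ with the operation
$$ x\cdot y = x+k^x y. $$
(For residues, juxtaposition always means ring multiplication.) By the
Chinese Remainder Theorem, $x\mapsto\sigma^x\tau^x$ is an isomorphism from
$G_k$ to $G(d,n/d,k)$. Every $G(d,e,k)$ arises in this way, since we may
lift $k\in\Z_e^\times$ to a unit of $\Z_n$ congruent to $1$ mod $d$.

From now on, $k$ and $\kappa$ denote admissible units, of orders $d$ and
$\delta$. The number $g$ (respectively, $\gamma$) is then the product of the
primes $p$ with $k_p\neq 1$ (respectively, $\kappa_p\neq1$). Thus, with
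$e=n/d$,
\begin{equation}\label{cond}
 \gamma\mid e \iff d\mid (n/\gamma) \iff \kappa\equiv 1 \pmod d.
\end{equation}

We record two facts about $G_k$. The commutator subgroup
$\langle\sigma^{k-1}\rangle$ of $G(d,e,k)$ has order $g$, so the
abelianisation of $G_k$ is the reduction map $G_k\to(\Z_{n/g},+)$. Also,
since $k^n=1$, Fermat's little theorem gives
\begin{equation}\label{fermat}
 k_p^{\,n/p}=1.
\end{equation}

Now let $(G,\cdot)$ be a group of order $n$, and let
$\alpha:G\to\F_p^\times$ be a \emph{character}, that is, a homomorphism.
An \emph{$\alpha$-cocycle} is a function $f:G\to\F_p$ such that
\begin{equation}\label{cocycle}
 f(x\cdot y)=f(x)+\alpha(x)f(y) \quad\text{for all } x,y\in G.
\end{equation}
It follows that $f(x^{-1})=-\alpha(x)^{-1}f(x)$. The $\alpha$-cocycles form
a vector space containing the \emph{coboundaries} $c(1-\alpha)$, for
$c\in\F_p$. We call a surjective cocycle a \emph{$p$-coordinate} of $G$. A
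coboundary is never surjective, because $\alpha$ omits the value $0$.

The next lemma uses the standard averaging argument for cohomology in
coprime order.

\begin{lemma}\label{all-cocycles}
Every $\alpha$-cocycle on $G_k$ has the form
$$ f(x)=ax_p+c(1-\alpha(x)) \qquad (a,c\in\F_p), $$
where either $a=0$ or $\alpha(x)=k_p^x$ for all $x$.
\end{lemma}

\begin{proof}
The ideal $K=p\Z_n$ has order prime to $p$, so $f$ has a mean value
$c\in\F_p$ on $K$. As $y$ runs through $K$, the product $x\cdot y$ runs
through $x+K$. Averaging (\ref{cocycle}) over $y\in K$ therefore shows that
$f(x)+c\alpha(x)$ depends only on $x_p$. So does the value at $x$ of the
cocycle $f'=f-c(1-\alpha)$.

On $P=(n/p)\Z_n$ the operation of $G_k$ is addition, by (\ref{fermat}), and
$\alpha$ is trivial, since $|P|=p$. Hence $f'$ is additive on $P$. As
$x\mapsto x_p$ maps $P$ isomorphically onto $\F_p$, there is an $a$ with
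$f'(x)=ax_p$ for all $x\in\Z_n$. Finally, (\ref{cocycle}) for $f'$, with
$y=1\in\Z_n$, gives $ak_p^x=a\alpha(x)$.
\end{proof}

\begin{corollary}\label{coords}
Let $G$ be a group of order $n$.
\begin{itemize}
\item[(i)] Exactly one character $\chi_{G,p}:G\to\F_p^\times$ admits a
cocycle which is not a coboundary. For $G=G_k$, it is $x\mapsto k_p^x$.
\item[(ii)] $G$ has a $p$-coordinate. If $f$ is any one, then $f$ is a
$\chi_{G,p}$-cocycle, and the $p$-coordinates of $G$ are precisely the
functions $af+c(1-\chi_{G,p})$ with $a\in\F_p^\times$ and $c\in\F_p$.
\end{itemize}
\end{corollary}

\begin{proof}
We may take $G=G_k$. For $a\neq0$, the function $ax_p+c(1-k_p^x)$ is a
cocycle for the character $x\mapsto k_p^x$, and it maps $(n/p)\Z_n$ onto
$\F_p$ by (\ref{fermat}). By Lemma~\ref{all-cocycles}, every other cocycle,
for any character, is a coboundary. Both assertions follow.
\end{proof}

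The characters $\chi_{G,p}$ combine into a homomorphism
$$ \chi_G:G\to\Z_n^\times, \qquad\text{with } \chi_{G_k}(x)=k^x. $$
By (i), it is intrinsic: $\chi_H(\theta(x))=\chi_G(x)$ for every isomorphism
$\theta:G\to H$. In particular, its image $\langle k\rangle$ is an
isomorphism invariant of $G_k$. Conversely, any generator of
$\langle k\rangle$ has the form $k^r$ with $r\in\Z_n^\times$. It is
admissible, with the same $d$ and $g$, and $x\mapsto rx$ is an isomorphism
$G_{k^r}\to G_k$. This recovers the classical criterion
\begin{equation}\label{group-iso}
 G_{k'}\cong G_k \iff \langle k'\rangle=\langle k\rangle.
\end{equation}

\section{A Normal Form for Skew Braces} \label{sec-normal}

A (left) \emph{skew brace} $(B,\cdot,\circ)$ consists of two group
structures on a set $B$, the additive group $(B,\cdot)$ and the
multiplicative group $(B,\circ)$, related by
\begin{equation}\label{axiom}
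 x\circ(y\cdot z)=(x\circ y)\cdot x^{-1}\cdot(x\circ z).
\end{equation}
We reserve $+$ for ring addition, and the inverse $x^{-1}$ of an element
of $B$ is always taken in $(B,\cdot)$. The formula
$x\circ y=x\cdot\lambda_x(y)$ defines a homomorphism
$\lambda:(B,\circ)\to\Aut(B,\cdot)$; see \cite[\S1]{GV}.

Let $k$, $\kappa$ be admissible units with $\kappa\equiv1\pmod d$, and let
$S$ be any set of primes dividing $g$. We define $B(k,\kappa,S)$ to be the
set $\Z_n$ with the operations
\begin{equation}\label{model}
 x\circ y=x+\kappa^x y, \qquad
 (x\cdot y)_p=\begin{cases}
   x_p+k_p^{x}\,y_p & \text{if } p\notin S,\\
   y_p+k_p^{-y}\,x_p & \text{if } p\in S.\end{cases}
\end{equation}

\begin{lemma}\label{models}
$B(k,\kappa,S)$ is a skew brace with multiplicative group $G_\kappa$. Its
additive group is isomorphic to $G_k$, and $\chi_{(B,\cdot)}(x)=k^x$. The two
groups have a common $p$-coordinate if and only if $p\notin S$.
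\end{lemma}

\begin{proof}
Define $\iota:\Z_n\to\Z_n$ by $\iota(x)_p=x_p$ for $p\notin S$ and
$\iota(x)_p=k_p^x x_p$ for $p\in S$. Modulo $d$ we have $\iota(x)\equiv x$ and
$x\cdot y\equiv x+y$. Hence $k^{\iota(x)}=k^x$, so that $\iota$ is bijective,
and (\ref{model}) gives $\iota(x\cdot y)=\iota(x)+k^x\iota(y)$. Thus $\iota$
is an isomorphism $(B,\cdot)\to G_k$, and $\chi_{(B,\cdot)}(x)=k^x$.

As in \cite{Brz}, we view (\ref{axiom}) as distributivity over a ternary
operation. From (\ref{model}) we find
$$ (x\cdot y^{-1}\cdot z)_p=\begin{cases}
   x_p+k_p^{x-y}(z_p-y_p) & \text{if } p\notin S,\\
   z_p+k_p^{y-z}(x_p-y_p) & \text{if } p\in S.\end{cases} $$
This operation is visibly preserved by every affine map $t\mapsto v+ut$ of
$\Z_n$ with $u\equiv1\pmod d$. The map $t\mapsto x\circ t$ is of this kind.
Applying it to $y\cdot z=y\cdot 0^{-1}\cdot z$ gives (\ref{axiom}).

If $p\notin S$, then $x\mapsto x_p$ is a common $p$-coordinate. If there
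were one for some $p\in S$, Corollary~\ref{coords}(ii) would give an
identity
$$ ax_p+c(1-\kappa_p^x)=a'k_p^x x_p+c'(1-k_p^x) $$
with $a,a'\neq0$. Replace $x$ by $x+n/p$ and subtract. By (\ref{fermat}), we
get $a=a'k_p^x$ for all $x$. Thus $k_p=1$, contradicting $p\mid g$.
\end{proof}

Now let $B$ be any skew brace of order $n$. Each automorphism $\lambda_x$
preserves $\chi_{(B,\cdot)}$, so
\begin{equation}\label{both}
 \chi_{(B,\cdot)}(x\circ y)=\chi_{(B,\cdot)}(x)\,\chi_{(B,\cdot)}(y).
\end{equation}
The following lemma is the main step of the proof.

\begin{lemma}\label{key}
For each $p$, there is a $p$-coordinate $f$ of $(B,\cdot)$ such that either
$x\mapsto f(x)$ or $x\mapsto f(x^{-1})$ is a $p$-coordinate of $(B,\circ)$.
\end{lemma}

\begin{proof}
Write $\chi=\chi_{(B,\cdot),p}$, and start with any $p$-coordinate $f_0$ of
$(B,\cdot)$. Then $y\mapsto f_0(\lambda_x(y))$ is another, so by
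Corollary~\ref{coords}(ii),
$$ f_0(\lambda_x(y))=\alpha(x)f_0(y)+\beta(x)(1-\chi(y)) $$
for some $\alpha(x)\in\F_p^\times$ and $\beta(x)\in\F_p$. If $\chi=1$, we take
$\beta=0$. If not, $f_0$ and $1-\chi$ are linearly independent. In either
case, the relation $\lambda_{x\circ y}=\lambda_x\lambda_y$ yields
$$ \alpha(x\circ y)=\alpha(x)\alpha(y), \qquad
   \beta(x\circ y)=\beta(x)+\alpha(x)\beta(y). $$
So $\beta$ is an $\alpha$-cocycle on $(B,\circ)$. Moreover,
$h=f_0+\chi\beta$ is an $\alpha\chi$-cocycle on $(B,\circ)$, since
$x\circ y=x\cdot\lambda_x(y)$ and (\ref{both}) give
\begin{align*}
 h(x\circ y)
  &= f_0(x)+\chi(x)\bigl[\alpha(x)f_0(y)+\beta(x)(1-\chi(y))\bigr]\\
  &\qquad +\chi(x)\chi(y)\bigl[\beta(x)+\alpha(x)\beta(y)\bigr]\\
  &= h(x)+\alpha(x)\chi(x)h(y).
\end{align*}

For any $c\in\F_p$, the function $f=f_0-c(1-\chi)$ is a $p$-coordinate of
$(B,\cdot)$, and
$$ f=\bigl[h-c(1-\alpha\chi)\bigr]-\chi\,\bigl[\beta-c(1-\alpha)\bigr]. $$
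Both brackets are cocycles on $(B,\circ)$.

If $\beta$ is a coboundary, choose $c$ so that the second bracket vanishes.
Then $f$ is a surjective cocycle on $(B,\circ)$.

If $\beta$ is not a coboundary, then $\chi\neq1$, so $\alpha\chi\neq\alpha$.
By Corollary~\ref{coords}(i) for the group $(B,\circ)$, the cocycle $h$ must
be a coboundary. Choose $c$ so that the first bracket vanishes. Then
$f(x^{-1})=-\chi(x)^{-1}f(x)$ is the value at $x$ of the second bracket, so
$x\mapsto f(x^{-1})$ is a surjective cocycle on $(B,\circ)$.
\end{proof}

\begin{proposition}\label{normal-form}
Every skew brace $B$ of order $n$ is isomorphic to some $B(k,\kappa,S)$.
\end{proposition}

\begin{proof}
Identify $(B,\circ)$ with some $G_\kappa$. By (\ref{both}), the map
$\chi_{(B,\cdot)}$ factors through the abelianisation $\Z_{n/\gamma}$ of
$G_\kappa$, and has the form $x\mapsto k^x$ for a unit $k$ whose order $d$
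divides $n/\gamma$. This unit is admissible, because it generates the image
of $\chi_{(B,\cdot)}$, and $\kappa\equiv1\pmod d$ by (\ref{cond}).

For each $p$, take $f$ as in Lemma~\ref{key}. Put $F_p=f$ if $f$ is a
$p$-coordinate of $(B,\circ)$, and $F_p(x)=f(x^{-1})$ otherwise. Let $S$ be
the set of primes of the second kind. If $k_p=1$, then $f(x^{-1})=-f(x)$, and
so $p\notin S$. Hence the primes in $S$ divide $g$. The cocycle identities
for the two groups now read
\begin{equation}\label{transport}
\begin{aligned}
 F_p(x\circ y)&=F_p(x)+\kappa_p^x F_p(y),\\
 F_p(x\cdot y)&=\begin{cases}
   F_p(x)+k_p^{x}F_p(y) & \text{if } p\notin S,\\
   F_p(y)+k_p^{-y}F_p(x) & \text{if } p\in S.\end{cases}
\end{aligned}
\end{equation}

These identities survive multiplication of $F_p$ by a nonzero constant. By
Corollary~\ref{coords}(ii) for $G_\kappa$, we may therefore assume that the
$F_p$ are the components of a map
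$$ F:B\to\Z_n, \qquad F(x)=x+c(1-\kappa^x), $$
with $c\in\Z_n$. Then $F(x)\equiv x\pmod{n/\gamma}$. As $d$ and $\delta$ both
divide $n/\gamma$, we have $k^{F(x)}=k^x$ and $\kappa^{F(x)}=\kappa^x$. It
follows that $F(x)$ determines $x$, and (\ref{transport}) says that $F$ is an
isomorphism from $B$ to $B(k,\kappa,S)$.
\end{proof}

\section{Counting Skew Braces} \label{sec-count}

It remains to decide when two normal forms are isomorphic.

\begin{lemma}\label{iso}
We have $B(k',\kappa',S')\cong B(k,\kappa,S)$ if and only if $S'=S$ and the
pairs $(k',\kappa')$, $(k,\kappa)$ generate the same subgroup of
$\Z_n^\times\times\Z_n^\times$.
\end{lemma}

\begin{proof}
Let $\theta:B(k',\kappa',S')\to B(k,\kappa,S)$ be an isomorphism. Then $S'=S$
by the last assertion of Lemma~\ref{models}. Also, $\theta$ preserves the
homomorphisms $\chi_G$ attached to both groups. Evaluating them at
$1\in\Z_n$ gives $(k',\kappa')=(k,\kappa)^{\theta(1)}$. By symmetry, the two
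pairs generate the same subgroup.

Conversely, if they generate the same subgroup, then
$(k',\kappa')=(k,\kappa)^r$ for some $r\in\Z_n^\times$. By (\ref{model}), the
map $x\mapsto rx$ is an isomorphism $B(k',\kappa',S)\to B(k,\kappa,S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $A\cong G_k$ and $M\cong G_\kappa$. By Proposition~\ref{normal-form},
Lemma~\ref{models} and (\ref{group-iso}), the skew braces to be counted are
the $B(k',\kappa',S)$ with $\langle k'\rangle=\langle k\rangle$ and
$\langle\kappa'\rangle=\langle\kappa\rangle$. By (\ref{cond}), the requirement
$\kappa'\equiv1\pmod d$ fails for all such pairs $(k',\kappa')$ if
$\gamma\nmid e$, and then $b(M,A)=0$.

If $\gamma\mid e$, it holds for all $\varphi(d)\varphi(\delta)$ pairs. Each
pair generates a cyclic group of order $\lcm(d,\delta)$, every generator of
which is again such a pair. There are $2^{\omega(g)}$ choices for $S$, so
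Lemma~\ref{iso} gives
\[ b(M,A)=2^{\omega(g)}\,
   \frac{\varphi(d)\varphi(\delta)}{\varphi(\lcm(d,\delta))}
   =2^{\omega(g)}\varphi(\gcd(d,\delta)). \qedhere \]
\end{proof}

\section{An example where $n$ has two prime factors}

To illustrate the normal form, take $n=pq$, with $p$, $q$ prime and
$q\mid p-1$. The admissible units form a cyclic group $\langle u\rangle$ of
order $q$, and all are congruent to $1$ mod $q$. The cyclic subgroups of
$\langle u\rangle\times\langle u\rangle$ are generated by $(1,1)$, $(1,u)$ and
the pairs $(u,u^j)$. Each skew brace of order $pq$ is therefore isomorphic to
exactly one of
$$ B(1,1,\emptyset), \quad B(1,u,\emptyset), \quad
   B(u,u^j,\emptyset), \quad B(u,u^j,\{p\}) \qquad (0\leq j<q). $$
This gives $2q+2$ classes, as found in \cite{AcB}, \cite{AB-braces} and
\cite{Truman}. For instance, $x\circ y=x\cdot y$ in $B(u,u,\emptyset)$, while
$x\circ y=y\cdot x$ in $B(u,u^{-1},\{p\})$.

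\begin{thebibliography}{BEFPT24}

\bibitem[AcB20]{AcB}
E.~Acri and M.~Bonatto, \emph{Skew braces of size $pq$}, Comm. Algebra
\textbf{48} (2020), 1872--1881.

\bibitem[AB20]{AB-galois}
A.~A. Alabdali and N.~P. Byott, \emph{Hopf--Galois structures of squarefree
degree}, J. Algebra \textbf{559} (2020), 58--86; arXiv:1910.07811.

\bibitem[AB21]{AB-braces}
A.~A. Alabdali and N.~P. Byott, \emph{Skew braces of squarefree order},
J. Algebra Appl. \textbf{20} (2021), 2150128; arXiv:1910.07814.

\bibitem[BEFPT24]{BEFPT}
A.~Ballester-Bolinches, R.~Esteban-Romero, M.~Ferrara, V.~P\'erez-Calabuig
and M.~Trombetti, \emph{Finite skew braces of square-free order and
supersolubility}, arXiv:2402.18486 (2024).

\bibitem[Brz19]{Brz}
T.~Brzezi\'nski, \emph{Trusses: between braces and rings}, Trans. Amer.
Math. Soc. \textbf{372} (2019), 4149--4176; arXiv:1710.02870.

\bibitem[CCD20]{CCDC}
E.~Campedel, A.~Caranti and I.~Del Corso, \emph{Hopf--Galois structures on
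extensions of degree $p^2q$ and skew braces of order $p^2q$: the cyclic
Sylow $p$-subgroup case}, J. Algebra \textbf{556} (2020), 1165--1210.

\bibitem[Erc26]{Ercan}
G.~Ercan, \emph{Finite bi-Frobenius skew braces}, arXiv:2612.20610 (2026).

\bibitem[GV17]{GV}
L.~Guarnieri and L.~Vendramin, \emph{Skew braces and the Yang--Baxter
equation}, Math. Comp. \textbf{86} (2017), 2519--2534.

\bibitem[KT20]{KT}
A.~Koch and P.~J. Truman, \emph{Opposite skew left braces and
applications}, J. Algebra \textbf{546} (2020), 218--235.

\bibitem[Rob96]{Rob}
D.~J.~S. Robinson, \emph{A course in the theory of groups}, 2nd ed.,
Springer, New York, 1996.

\bibitem[Rum07]{Rump}
W.~Rump, \emph{Braces, radical rings, and the quantum Yang--Baxter
equation}, J. Algebra \textbf{307} (2007), 153--170.

\bibitem[SV18]{SV}
A.~Smoktunowicz and L.~Vendramin, \emph{On skew braces (with an appendix by
N.~Byott and L.~Vendramin)}, J. Comb. Algebra \textbf{2} (2018), 47--86.

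\bibitem[Tru26]{Truman}
P.~J. Truman, \emph{Analogues of Sylow's first theorem, Cauchy's theorem,
and Hall's theorem for skew braces}, arXiv:2606.18414 (2026).

\end{thebibliography}

\end{document}
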